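\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Geodetic cages asymptotically attain the Moore bound in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is \emph{$k$-geodetic} if no two walks of length at most $k$ have the same initial vertex and the same terminal vertex. The smallest order $N(d,k)$ of such a digraph with minimum out-degree $d$ is at least the directed Moore bound $M(d,k)=1+d+\cdots+d^k$. We prove that $N(d,k)/M(d,k)\to1$ as $k\to\infty$ for every fixed $d\geq2$, with a polynomially small error term. This solves the degree/geodecity problem asymptotically in each degree. For $d=2$ we also show that the excess $N(2,k)-M(2,k)$ is greater than $2^k/(3k+7)-1$, so that the convergence cannot in general be faster than polynomial.
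\end{abstract}

\noindent{\bf Keywords:} digraph, geodecity, excess, Moore bound, cage

\noindent AMS Subj.\ Class.\ (2020): 05C12, 05C20, 05C35

\section{Introduction}

Our digraphs are finite and have neither loops nor parallel arcs. An arc from $u$ to $v$ is written $u\rightarrow v$, and a \emph{walk} of length $\ell$ is a sequence $u_0\rightarrow u_1\rightarrow\cdots\rightarrow u_\ell$. A digraph is \emph{$k$-geodetic} if each ordered pair of vertices, distinct or not, is joined by at most one walk of length at most $k$. The \emph{degree/geodecity problem}~\cite{Sil} is a directed form of the cage problem~\cite{cages}. It asks for the least order $N(d,k)$ of a $k$-geodetic digraph with minimum out-degree $d$, and the digraphs of this order are the \emph{geodetic cages}. Counting the walks that leave one vertex gives the \emph{Moore bound}
\[ N(d,k)\geq M(d,k)=1+d+\cdots+d^k. \]
The amount by which the order of such a digraph exceeds $M(d,k)$ is its \emph{excess}.

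Most work on the problem has concerned very small excess. For $d,k\geq2$, excess zero was ruled out in~\cite{BriTou,PZ}. Excess one was ruled out by Filipovski, Messegu\'e, Miret and Tuite~\cite{FMMT}, after partial results in~\cite{MilMirSil,Sil,Tuite1}. For $d=2$ and $k\geq3$, Tuite~\cite{Tuite2,Tuite3} excluded excess two. In the companion degree/diameter problem, Kaur and Kumar~\cite{KK} have shown that there are no digraphs with defect one for $d\geq2$ and $k\geq3$.

These results leave open whether the Moore bound has the right order of magnitude. The permutation digraphs of~\cite{BFF} are $k$-geodetic and have order $(d+k)!/d!$ (see~\cite{networks}). This is asymptotic to $M(d,k)$ for fixed $k$ and large $d$, but grows factorially in $k$ for fixed $d$. In that regime one does better by equipping the de Bruijn digraph with a counter modulo $k+1$, which gives $N(d,k)\leq(k+1)d^k$. We know of no earlier upper bound of smaller order than $kd^k$.

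In this article we show that the Moore bound is asymptotically exact in every degree: for each fixed $d\geq2$,
\[ N(d,k)=\bigl(1+O(k^{-1/400})\bigr)M(d,k). \]
We know of no comparable result for undirected cages of fixed degree at least three. The graphs of Cames van Batenburg and Korsky~\cite{CK} do attain the undirected Moore bound asymptotically, but they have fixed diameter and growing degree. We also prove that $N(2,k)\geq(1+\Omega(1/k))M(2,k)$, so a polynomial error term is unavoidable for $d=2$.

Several ingredients of the construction have well-known ancestors. Cutting a sequence into blocks by means of markers is standard in symbolic dynamics~\cite{Krieger}. Our names avoid recently used symbols, as in the permutation digraphs, and our stamps use the backward pointers of Ziv and Lempel~\cite{ZL}. Lemma~\ref{lem:net} is a shift-register form of the Chinese remainder principle behind Faure's sequences~\cite{Faure}. The only external result that we use is McDiarmid's inequality.

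The paper is organised as follows. In Section~\ref{sec:anchors} we cut a sequence of letters into blocks and name them, and in Section~\ref{sec:codes} we encode their contents. Section~\ref{sec:digraph} defines the digraph and shows that it is $k$-geodetic, and Section~\ref{sec:order} counts its vertices. The lower bound for degree two is in Section~\ref{sec:two}. We close with some open problems in Section~\ref{sec:conclusion}.

\section{Anchors and names}\label{sec:anchors}

Fix $d\geq2$ and let $k$ be sufficiently large. Implied constants depend only on $d$, and all intervals consist of integers. Our alphabet is $D=\mathbb Z/d\mathbb Z$.

We will build a finite automaton over $D$ in which, from any state, distinct words of length at most $k$ lead to distinct states. Its transition digraph is then $k$-geodetic with out-degree $d$. The de Bruijn automaton, which remembers the last $k$ letters, separates words of equal length. Our automaton remembers the last $k$ letters in a recoded form that also separates words whose lengths differ by $\ell\geq1$. Small values of $\ell$ are handled by polynomial \emph{labels} and by \emph{stamps}, intermediate values by a choice of \emph{colours}, and large values by \emph{names}. The labels increase the number of states by a factor of about $d/(d-1)$, and everything else costs a factor $1+o(1)$.

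Let $\theta$ be the largest power of $d$ with $\theta^{400}\leq k$. Define $\lambda$ by $d^\lambda=\theta^{100}$, and put
\begin{gather*}
h=\theta^{12},\qquad g=12h,\qquad g'=g+2\lambda,\qquad \ell_0=\theta^{25},\qquad \ell_1=\theta^{40},\\
L=\lfloor k/\theta^{11}\rfloor,\qquad U=\theta L,\qquad P=20U.
\end{gather*}
For an integer $o\geq0$, let $\langle o\rangle_n$ equal $o$ if $o\leq n$, and $n+1+(o\bmod(n+1))$ otherwise. This counter takes $2n+2$ values, it determines $\langle o+1\rangle_n$, and it distinguishes any two integers whose difference lies in $[1,n]$.

\subsection*{Anchors}

Let $w$ be least with $d^w\geq2L$. In a sequence of letters $(x_s)_{s\in\mathbb Z}$, a time $s$ is a \emph{marker} if the word $10^{w-1}$ ends at $s$. A marker $s$ is \emph{isolated} if there is no marker in $[s-L,s-1]$.

An \emph{input} is a sequence $(x_s)_{s\in\mathbb Z}$ together with an integer called its first \emph{reset}. The other resets are defined recursively. If $\sigma$ is the last reset before $s$, then $s$ is a reset when either $s-\sigma=U$, or $s-\sigma\geq L$ and $s$ is an isolated marker. We call $\alpha$ an \emph{anchor} if $\alpha+6U$ is a reset. Consecutive anchors are therefore between $L$ and $U$ apart.

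We say that an object is \emph{determined at time $s$} if it depends only on the first reset and the letters up to time $s$. All of our definitions commute with translations of time.

The times between consecutive anchors $\alpha<\alpha^+$ are divided into four fields:
\[
\underbrace{(\alpha,\alpha+\lambda]}_{\text{stamp field of }\alpha}\quad
\underbrace{(\alpha+\lambda,\alpha+\lambda+g]}_{\text{seed of }\alpha}\quad
\underbrace{(\alpha+\lambda+g,\alpha+g']}_{\text{name field of }\alpha}\quad
\underbrace{(\alpha+g',\alpha^+]}_{\text{body of }\alpha^+}.
\]
The interval $(\alpha+\lambda+g,\alpha^++\lambda]$ between two seeds is the \emph{stretch} of $\alpha$.

The \emph{pattern} of a finite word of length at least $w$ consists of its length and the following data, in which only markers lying wholly inside the word are considered:
\begin{itemize}
\item the number of initial zeros, capped at $w$;
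\item the length of the non-empty proper prefix of $10^{w-1}$ that ends the word, if any;
\item the last marker, if any, and all markers with no marker in the preceding $L$ positions.
\end{itemize}
Words of length $g$ have at most $(g+1)^4$ patterns, and words of any given length at most $U$ have at most $K=k^{2\theta}$ patterns. Let $p(\pi)$ be the proportion of the words of the relevant length that have pattern $\pi$.

\begin{lemma}\label{lem:pattern}
In a concatenation of words of length at least $w$, the patterns of the words determine all isolated markers beyond the first $L+w$ positions.
\end{lemma}
\begin{proof}
The first two items determine the markers that straddle two words. An isolated marker either straddles two words or is listed in the third item as having no close predecessor in its own word. To decide whether such a candidate is isolated, it suffices to know the straddling markers and the last marker inside each earlier word.
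\end{proof}

\subsection*{Scrambling}

For each $B\in[L/2,U]$, split every pattern class in $D^B$ into \emph{cells} of size $d^{B-h}$, allowing one smaller cell in each class. Number the cells of $D^B$ from $0$, and let $F(v)$ be the number of the cell containing $v$. Then $F(v)$ determines the pattern of $v$, a pattern $\pi$ occupies at most $p(\pi)d^h+1$ cells, and $F(v)<2d^h$.

Given a function $\psi:D^{g-1}\to D$, the \emph{scrambled letters} of an input are
\[ b_s=x_s+x_{s-g}+\psi(x_{s-g+1},\dots,x_{s-1}). \]
For $z\in D^g$ and $b\in D^B$, let $E(z,b)\in D^B$ be the unique continuation of $z$ whose scrambled letters are $b$. We choose $\psi$ so that varying a seed spreads the following stretch evenly over the cells.

\begin{lemma}\label{lem:scramble}
There is a function $\psi$ with the following property. Let $S\subseteq D^g$ be the set of words with a given pattern and a given, possibly empty, prefix. Then for all $B\in[L/2,U]$, $b\in D^B$ and $f$,
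\[ |\{z\in S:F(E(z,b))=f\}|\leq|S|d^{-h}+d^{8h}. \]
\end{lemma}
\begin{proof}
Choose the values of $\psi$ independently and uniformly. If $z$ is uniform in $D^g$, then every word of length $g+B$ whose factors of length $g-1$ are distinct occurs as $zE(z,b)$ with probability exactly $d^{-g-B}$. The other words form a proportion at most $k^2d^{1-g}$ of $D^{g+B}$, and hence also have total probability at most $k^2d^{1-g}$. The left-hand side thus has expectation at most $|S|d^{-h}+dk^2$.

For fixed $\psi$ and $b_s$, the map $x_{s-g}\dots x_{s-1}\mapsto x_{s-g+1}\dots x_s$ permutes $D^g$. So a given argument of $\psi$ is used at a given step by exactly $d$ words $z$, and changing one value of $\psi$ changes the left-hand side by at most $dk$.

McDiarmid's inequality~\cite{McD} states that a function of $n$ independent variables, each of which can change it by at most $\Delta$, exceeds its mean by $u$ with probability at most $\exp(-2u^2/(n\Delta^2))$. Take $n=d^{g-1}$, $\Delta=dk$ and $u=d^{8h}/2$. The probability of failure is at most $\exp(-d^{4h-1}/(2k^2))$, and there are only $\exp(O(k))$ choices of $S,B,b,f$.
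\end{proof}

We fix such a function $\psi$.

\subsection*{Names, keys and stamps}

Identify $D^\lambda$ with $[1,\theta^{94}]\times[1,\theta^6]$. We name the anchors in increasing order. Suppose that the scrambled letters in the name field of $\alpha$ form the pair $(i,j)$.
\begin{itemize}
\item The \emph{first name} of $\alpha$ is the $i$-th smallest positive integer that is not the first name of an anchor in $[\alpha-k+P,\alpha-6U]$.
\item An anchor is a \emph{guard} if its first name is divisible by $\theta^8$, or if it is the very first anchor. The \emph{veto} of a guard $\beta$ is the second name of the first anchor that is at least $\beta+2P-k$.
\item The \emph{second name} of $\alpha$ is the $j$-th smallest positive integer that is not the veto of a guard in $[\alpha-3P,\alpha-P]$.
\end{itemize}
The \emph{name} of $\alpha$ is the pair consisting of its first and second names.

The remaining definitions are used only at times at least $k$ after the first reset. The \emph{key} $\kappa(s)$ is the list of the anchors in $[s-P-7U,s-P]$, with positions measured from $s$, together with their first names. The \emph{offset} $o(s)$ is $s-P-\alpha$, where $\alpha$ is the last anchor not exceeding $s-P$. A time $s$ is a \emph{tick} if $\ell_1$ divides $o(s)$. Consecutive ticks are at most $\ell_1$ apart, and any $2\ell_1$ consecutive times include at most four ticks.

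Write $v_s=b_{s-\lambda+1}\dots b_s$. The \emph{stamp} at time $s$ is $v_s$ if $v_s\neq v_{s-j}$ for all $j\in[1,\ell_1]$. Otherwise it is the pair $(j,\langle o(s)\rangle_{\ell_1})$, where $j\geq1$ is least with $v_s=v_{s-j}$. There are at most $(1+O(\theta^{-20}))d^\lambda$ possible stamps.

\begin{lemma}\label{lem:names}
The following hold.
\begin{itemize}
\item[i)] Whether $\alpha$ is an anchor, and if so its name, are determined at time $\alpha+6U$. The rule that converts its scrambled name field into its name is injective, and is determined at time $\alpha$.
\item[ii)] Both $\kappa(s)$ and $o(s)$ are determined at time $s-14U$.
\item[iii)] If $1\leq\ell\leq8U$, then $\kappa(s)\neq\kappa(s-\ell)$.
\item[iv)] If $1\leq\ell\leq\ell_1$, then the stamps at times $s$ and $s-\ell$ differ. The stamp at time $s$ and the $\ell_1$ scrambled letters preceding $v_s$ determine $v_s$.
\end{itemize}
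\end{lemma}
\begin{proof}
Part i) follows by induction from the definitions, and it implies ii).

For iii), suppose that the keys are equal. Then for every anchor $\alpha\in[s-P-7U,s-P]$, the time $\alpha-\ell$ is an anchor with the same first name. Start from the last such $\alpha$ and iterate. We reach an anchor $\alpha-j\ell$ with the same first name and $6U\leq j\ell\leq14U$, which the naming rule forbids.

For iv), if both stamps are words, then they differ by definition. Suppose that both are pairs. Either $o(s)-o(s-\ell)=\ell$, or $o(s)<\ell_1<o(s-\ell)$, and in both cases the second entries differ. Finally, a stamp that is a pair with first entry $j$ allows $v_s$ to be recovered letter by letter from $b_i=b_{i-j}$.
\end{proof}

\section{Encoding the blocks}\label{sec:codes}

Let $R_m=D[X]/((X-1)^m)$, and note that $X$ is a unit in this ring. The next lemma packs words of all lengths less than $t$ into $d^t$ residues with almost no waste. It is the source of the constant $d/(d-1)$.

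\begin{lemma}\label{lem:net}
There is a bijection $\rho_m:D^m\to R_m$ with the following properties. Fix letters $b_s$ for $s\leq0$, and let $1\leq t\leq m$.
\begin{itemize}
\item[i)] The residues $X^j(\rho_m(b_{j-m+1}\dots b_j)+a)$ modulo $(X-1)^t$ are distinct for distinct choices of $j\in[0,t-1]$, $b_1\dots b_j\in D^j$ and $a\in D\setminus\{0\}$.
\item[ii)] As $b_1\dots b_t$ ranges over $D^t$, the element $\rho_m(b_{t-m+1}\dots b_t)$ takes each residue modulo $(X-1)^t$ exactly once.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho_m(u_1\dots u_m)$ be the polynomial obtained by deleting the negative powers of $X$ from
\[ (1-X)^m\sum_{i=1}^m u_iX^{i-m-1}. \]
The letter $u_i$ multiplies a polynomial of degree $i-1$ with leading coefficient $\pm1$, so $\rho_m$ is a bijection. If $\rho=\rho_m(u_1\dots u_m)$ and $\rho'=\rho_m(u_2\dots u_mu)$, then
\[ X\rho'=\rho+u(1-X)^m-\rho(0)-u. \]
Thus $X\rho'=\rho+e$ in $R_m$, where $e=-\rho(0)-u$ runs through $D$ as $u$ does. By induction,
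\[ X^j\rho_m(b_{j-m+1}\dots b_j)=\rho_m(b_{1-m}\dots b_0)+e_1+e_2X+\cdots+e_jX^{j-1}, \]
where $b_1\dots b_j\mapsto e_1\dots e_j$ is a bijection of $D^j$. Distinct polynomials of degree less than $t$ are distinct modulo $(X-1)^t$. This gives ii). It also gives i), because $e_1+\cdots+e_jX^{j-1}+aX^j$ has degree exactly $j$.
\end{proof}

A \emph{colour} is an integer $c\in[0,d^{g+\lambda})$. The \emph{root} $\tau(s,c)$ is the last tick not exceeding $s-(c\bmod\ell_1)$. Note that
\begin{equation}\label{eq:roots}
\tau(s-\ell,c)\neq\tau(s,c)\quad\text{whenever }\ell\geq\ell_1.
\end{equation}
For each colour $c$ and key $\kappa$ we will choose a polynomial $\omega(c,\kappa)\in D[X]$. For $m\leq U$ and $a\in D\setminus\{0\}$, put
\begin{equation}\label{eq:label}
Y(s,m,c,a)=X^{s-\tau}\bigl(\rho_m(b_{s-m+1}\dots b_s)+a\bigr)+\omega(c,\kappa(\tau))\in R_m,\qquad\tau=\tau(s,c).
\end{equation}

Lemma~\ref{lem:net} will separate two of these values when they have the same root. When the roots differ, we avoid coincidences by the choice of colour. Call $c$ \emph{dangerous} at $(s,m)$ if there are $\ell\in[\ell_0,7U]$, $t\in[\ell_0,m]$ and non-zero letters $a,a'$ such that $\tau(s-\ell,c)\neq\tau(s,c)$ and
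\begin{equation}\label{eq:danger}
Y(s,m,c,a)\equiv Y'\pmod{(X-1)^t},
\end{equation}
where $Y'$ is obtained from $Y(s-\ell,m,c,a')$ by replacing the last $t-\ell_0$ letters in the argument of $\rho_m$ by arbitrary letters. Call $c$ \emph{admissible} at $(s,m)$ if it is not dangerous and $\tau(s-\ell_0,c)=\tau(s,c)$. The latter condition excludes at most $4\ell_0$ residue classes modulo $\ell_1$.

\begin{lemma}\label{lem:danger}
The polynomials $\omega(c,\kappa)$ can be chosen so that, for every input and every $(s,m)$, fewer than $k$ colours are dangerous.
\end{lemma}
\begin{proof}
Choose them independently and uniformly among the polynomials of degree less than $k$. Apart from $\omega$, the set of dangerous colours depends only on $m$ and on the scrambled letters, ticks and keys in $(s-8U,s]$. There are $k^{O(\theta)}$ keys, so up to translation there are at most $\exp(k)$ such configurations. Fix one of them.

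The two roots in~\eqref{eq:danger} are distinct and at most $8U$ apart. By Lemma~\ref{lem:names} their keys differ, so each congruence~\eqref{eq:danger} has probability $d^{-t}$. A colour is therefore dangerous with probability at most $d^2k^2d^{-\ell_0}$, independently of the other colours. The probability that at least $k$ colours are dangerous is at most $(d^{g+\lambda+2}k^2d^{-\ell_0})^k<\exp(-2k)$, and a union bound completes the proof.
\end{proof}

We fix such a choice. Next we replace each seed by a colour. The colour must be admissible and must reveal the pattern of the following stretch. It must also be possible to forget the colour one digit at a time. Put $\eta=\theta^{-12}$. For a pattern $\pi$ of length $g$, let $Z_\pi\subseteq D^g$ be its class, and set
\[ C_\pi=\left\lceil\frac{(1+\eta)\,d^{g-h}\,(p(\pi)+d^{-h})}{d-1}\right\rceil,\qquad H_\pi=2d^hC_\pi. \]
Then $C_\pi\geq d^{10h-1}$ and $H_\pi\leq d^{g+\lambda}$.

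\begin{lemma}\label{lem:greedy}
Fix $\pi$, a word $b\in D^B$ with $B\in[L/2,U]$, and the set of colours admissible at some $(s,m)$. We can assign to each $z\in Z_\pi$ an admissible colour $c(z)<H_\pi$ and a non-zero letter $a(z)$ so that:
\begin{itemize}
\item[i)] $\lfloor c(z)/C_\pi\rfloor=F(E(z,b))$;
\item[ii)] the pairs $(c(z),a(z))$ are distinct; and
\item[iii)] if $j\geq1$, $d^{j+\lambda}<H_\pi$, and $z\neq z'$ share their first $g-j$ letters, then $c(z)\not\equiv c(z')\pmod{d^{j+\lambda}}$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $C=C_\pi$ and $H=H_\pi$, and treat the words one at a time. Condition i) confines $c(z)$ to an interval $I$ of length $C$. By Lemma~\ref{lem:danger}, at most $4\ell_0(C/\ell_1+1)+k=O(\theta^{-15}C)$ colours in $I$ are inadmissible.

We bound the number of colours excluded by iii) for a given $j$, which is necessarily less than $g$. Put $Q=d^{j+\lambda}$. If $Q\leq C$, then each of the at most $d^j$ relevant words $z'$ excludes at most $2C/Q$ colours, for a total of at most $2Cd^{-\lambda}$.

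If $C<Q<H$, then $z'$ excludes at most one colour, and does so only if $c(z')\in I+Q\mathbb Z$. At most $3H/Q$ of these translates of $I$ meet $[0,H)$, and each of them allows at most two values of $F(E(z',b))$. By Lemma~\ref{lem:scramble}, the number of such words $z'$ is at most
\[ \frac{6H}{Q}\bigl(d^{j-h}+d^{8h}\bigr)\leq12Cd^{-\lambda}+12d^{9h}=O(Cd^{-\lambda}). \]

After summing over $j$, at least $(1-\eta/3)C$ colours of $I$ remain. They give at least
\[ (1-\eta/3)(d-1)C>|Z_\pi|d^{-h}+d^{8h} \]
pairs $(c,a)$. By Lemma~\ref{lem:scramble}, this exceeds the number of words whose colour must lie in $I$, so an unused pair is available.
\end{proof}

Fix one such assignment for each choice of $\pi$, $b$ and the admissible set.

Now let $\alpha$ be an anchor whose body has length $m$. Let $z$ be the word of unscrambled letters in its seed, let $\pi$ be the pattern of $z$, and let $b$ be the word of scrambled letters in its stretch. Using the colours admissible at $(\alpha,m)$, we obtain $c=c(z)$ and $a=a(z)$. The \emph{code} of $\alpha$ consists of
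\[ \text{its \emph{label} }Y(\alpha,m,c,a),\qquad\text{the stamp at time }\alpha+\lambda,\qquad\text{its \emph{triple} }(\pi,c,a). \]
Given the length of the stretch, the triple determines the pattern $\pi'$ of its unscrambled letters. The number of possible triples with given $\pi$ and $\pi'$ is at most
\begin{equation}\label{eq:triples}
(d-1)C_\pi\bigl(p(\pi')d^h+1\bigr)\leq(1+2\eta)\,d^g\,(p(\pi)+d^{-h})(p(\pi')+d^{-h}).
\end{equation}

\section{The digraph and its geodecity}\label{sec:digraph}

We define the \emph{state} $\Phi_T(x)$ of an input $x$ at any time $T$ that is at least $10k$ after the first reset. Translate time so that $T=k$. Let $\alpha_0<\alpha_1<\cdots$ be consecutive anchors, indexed so that $\alpha_0<-g'\leq\alpha_1$, and let $\alpha_q$ be the first anchor greater than $k-P$. The body of $\alpha_i$ has length $m_i=\alpha_i-\alpha_{i-1}-g'$. Put
\[ t(\alpha)=\max\{\alpha+1,\ \min(\alpha,\ell_1)+\lambda+1,\ 1\}. \]
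This function is non-decreasing, and $t(\alpha_1)\leq m_1$. The \emph{truncated code} of $\alpha_1$ is obtained from its code by reducing the label modulo $(X-1)^{t(\alpha_1)}$, reducing the colour modulo $d^{\alpha_1+g'}$, and deleting the letter $a$. The colour is unchanged if $\alpha_1\geq-\lambda$.

The state consists of the following data:
\begin{itemize}
\item[(S1)] the set $A$ of anchors in $[\alpha_0,k-6U]$;
\item[(S2)] the truncated code of $\alpha_1$, and the codes of the anchors in $(\alpha_1,k-7U]$;
\item[(S3)] the names of $\alpha_1,\dots,\alpha_{q-1}$;
\item[(S4)] the letters $x_s$ for $\alpha_q+\lambda<s\leq k$;
\item[(S5)] the vetoes of the guards in $(k-4P,k-P]$;
\item[(S6)] for the last guard $\beta\leq k/2$, the counter $\langle k-\beta\rangle_{3k}$, together with the second names and the positions relative to $\beta$ of the anchors in $(\beta,\beta+3P]$.
\end{itemize}
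All of these are determined at time $k$.

\begin{lemma}\label{lem:update}
The state $\Phi_{T+1}(x)$ is a function of $\Phi_T(x)$ and $x_{T+1}$.
\end{lemma}
\begin{proof}
Take $T=k$. The last reset is known from (S1), and (S4) and $x_{k+1}$ tell us whether $k+1$ is an isolated marker. This updates (S1).

Suppose that $k+1-P$ is an anchor, so that it equals $\alpha_q$ and must now be named. Its scrambled name field is known from (S4). The first names that it must avoid belong to anchors at positive times, and so appear in (S3). The relevant vetoes appear in (S5). If it is a guard, then its veto is the second name of the first anchor that is at least $P+1$. This updates (S3), (S4) and (S5).

If $\lfloor k/2\rfloor+1$ is a guard, then the new item (S6) can be read from (S1) and (S3). Otherwise we advance the counter.

Suppose that $\alpha=k+1-7U$ is an anchor. The neighbouring anchors are now known. The code of $\alpha$ depends only on these anchors, on the letters in $(\alpha-9U,k]$, and on the keys and offsets in $(\alpha-8U,\alpha+\lambda]$. All of this is available from (S1), (S3) and (S4). Finally, the new truncated code is a reduction of the old one if $\alpha_1>-g'$, and a reduction of the code of $\alpha_2$ if $\alpha_1=-g'$.
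\end{proof}

Let $G(d,k)$ have as its vertices all the states $\Phi_T(x)$, with one arc leaving each vertex for each letter, as given by Lemma~\ref{lem:update}. The next result shows in particular that there are no loops or parallel arcs.

\begin{proposition}\label{prop:geodetic}
From any vertex of $G(d,k)$, distinct words of length at most $k$ lead to distinct vertices. Hence $G(d,k)$ is a $k$-geodetic digraph with out-degree $d$.
\end{proposition}
\begin{proof}
Suppose not. After appending the same letters to both words, we may assume that they have lengths $k$ and $k-\ell$, where $0\leq\ell\leq k$. We obtain inputs $x,x'$ that have the same first reset, agree at all times $s\leq0$, and satisfy
\[ \Phi_k(x)=\Phi_{k-\ell}(x'). \]
Let $\alpha_i$ denote the anchors of $x$, as above. The corresponding anchors of $x'$ are $\alpha_i-\ell$. By Lemma~\ref{lem:names}, the two inputs have the same anchors and names up to time $-6U$, and the same keys and ticks up to time $14U$. Write $\alpha=\alpha_1$ and $t=t(\alpha)$, and note that $\alpha<U$.

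\medskip\noindent\emph{Case 1: $\ell=0$.}
Let $s\in[1,k]$ be the first time at which the inputs differ. It is also the first time at which their scrambled letters differ, and by (S4) we have $s\leq\alpha_q+\lambda$. Their keys and ticks agree up to time $s+13U$. By parts i) and iv) of Lemma~\ref{lem:names}, $s$ lies in neither a name field nor a stamp field.

Suppose that $s$ lies in the body of $\alpha_i$. If $i\geq2$, then the label and the triple determine the scrambled body through~\eqref{eq:label}, which is a contradiction. If $i=1$, then $\alpha\geq1$, so the two colours are equal and $t>\alpha$. Now Lemma~\ref{lem:net}~i) gives a contradiction.

Hence $s$ lies in the seed of some $\alpha_i$ with $i<q$. The scrambled stretch of $\alpha_i$ is the same in both inputs. Indeed, its name field is determined by the name of $\alpha_i$, its body by the label and triple of $\alpha_{i+1}$, and its stamp field by that body and the stamp of $\alpha_{i+1}$. The seed pattern $\pi$ is the same, and so is the set of colours admissible at $(\alpha_i,m_i)$. The two different seeds are therefore encoded by the same assignment from Lemma~\ref{lem:greedy}.

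If $i\geq2$, this contradicts part ii) of that lemma. If $i=1$, put $j=\alpha+\lambda+g\geq1$, so that the two colours are congruent modulo $d^{j+\lambda}$. If $d^{j+\lambda}<H_\pi$, this contradicts part iii), as the first $g-j$ letters of the seeds lie at non-positive times. Otherwise the colours are equal. The labels of $\alpha$ agree modulo $X-1$ and come from the same body, so the letters $a$ are equal as well. This again contradicts part ii).

\medskip\noindent\emph{Case 2: $1\leq\ell<\alpha+\lambda$.}
Here $\alpha>-\lambda$, so the anchor $\alpha$ of $x$ and the anchor $\alpha-\ell$ of $x'$ have the same colour $c$. Their labels agree modulo $(X-1)^t$, and
\[ t>\alpha,\qquad t>\min(\ell,\ell_1). \]
Suppose that $\tau(\alpha,c)=\tau(\alpha-\ell,c)$. Then $\ell<\ell_1$ by~\eqref{eq:roots}. The inputs agree up to time $s_0=\min(0,\alpha-\ell)$, and $\alpha-s_0$ and $\alpha-\ell-s_0$ are distinct integers in $[0,t-1]$. After cancelling $\omega$ and a power of $X$ in~\eqref{eq:label}, we contradict Lemma~\ref{lem:net}~i).

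So the roots differ. As $c$ is admissible, we have $\ell>\ell_0$, and hence $t>\ell_0$. In the body of $\alpha-\ell$, the scrambled letters of $x'$ differ from those of $x$ at most in the last $\max(\alpha-\ell,0)\leq t-\ell_0$ places. Thus $c$ is dangerous at $(\alpha,m_1)$, a contradiction.

\medskip\noindent\emph{Case 3: $\max(1,\alpha+\lambda)\leq\ell\leq\ell_1$.}
The stamp of $x$ at time $\alpha+\lambda$ equals the stamp of $x'$ at time $\alpha+\lambda-\ell\leq0$. The latter is also the stamp of $x$ at that time, which contradicts Lemma~\ref{lem:names}~iv).

\medskip\noindent\emph{Case 4: $\ell\geq\alpha+\lambda$ and $\ell_1<\ell\leq7U$.}
By~\eqref{eq:roots}, corresponding anchors with the same colour have different roots. If $\alpha\geq\ell_0$, then $t>\ell_0$ and the body of $\alpha-\ell$ lies at negative times, so the colour of $\alpha$ is dangerous.

If $\alpha<\ell_0$, we use $\alpha_2$, whose code is stored in full. In the body of $\alpha_2-\ell$, the scrambled letters of the two inputs differ at most in the last $\max(\alpha_2-\ell,0)$ places. Since
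\[ \alpha_2-\ell=m_2+\alpha+g'-\ell\leq m_2-\ell_0, \]
the colour of $\alpha_2$ is dangerous, with $m_2$ in the role of $t$. Both conclusions are impossible.

\medskip\noindent\emph{Case 5: $7U<\ell\leq k-P$.}
The anchor $\alpha-\ell$ of $x'$ is less than $-6U$, so it is an anchor of $x$ with the same name. Then $\alpha$ and $\alpha-\ell$ have the same first name in $x$, contrary to the naming rule.

\medskip\noindent\emph{Case 6: $k-P<\ell\leq k$.}
Let $\beta$ and $\beta'$ be the guards of $x$ and $x'$ that are recorded in (S6). Suppose that the common counter exceeds $3k$. Then both guards are less than $-2k$, and each is the last guard before time $-k$, so $\beta=\beta'$. This is impossible, as $\langle k-\beta\rangle_{3k}\neq\langle k-\ell-\beta\rangle_{3k}$. The counter is therefore at most $3k$, and $\beta'=\beta-\ell$.

Let $\beta^*$ be the first anchor of $x$ that is at least $\beta+2P-k$, so that its second name is the veto of $\beta$. As $\beta^*<-6U$, it is an anchor of $x'$ with the same name. Moreover $P<\beta^*-\beta'<3P$. By (S6), $\beta^*+\ell$ is an anchor of $x$ in $(\beta+P,\beta+3P)$ with the same second name as $\beta^*$. The veto of $\beta$ forbids this.
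\end{proof}

\section{The order of the digraph}\label{sec:order}

A state contains two kinds of redundant information. The most recent codes can almost always be recomputed from the stored letters, and the anchors can almost always be recomputed from the patterns. We make these statements precise in turn.

Any interval of length $k+U$ contains $O(\theta^{11})$ anchors, so there are $k^{O(\theta^{11})}$ possible sets $A$. Call a vertex \emph{ordinary} if it arises from an input in which no colour is dangerous at $(\alpha_i,m_i)$ for any anchor $\alpha_i\in[\alpha_q,k-7U]$.

\begin{lemma}\label{lem:exceptional}
At most $d^{k-\ell_0/2}$ vertices are not ordinary.
\end{lemma}
\begin{proof}
Fix (S1), (S3), (S5) and (S6). For each anchor in (S2), fix also its stamp, its triple, and the root and key used in its label. There are $d^{O(\theta^{23})}$ choices in all. The vertex is then determined by the truncated label of $\alpha_1$ and the letters in $(\alpha_1,k]$, which together have at most $d^{k+O(g)}$ possibilities.

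Choose these letters uniformly. The ticks and keys that occur in~\eqref{eq:danger} for $s=\alpha_i\geq\alpha_q$ have been fixed by (S1) and (S3). For given $i,c,a,a',\ell,t$, the set of at most $d^{t-\ell_0}$ values $Y'$ depends only on the letters up to time $s-\ell-t+\ell_0\leq s-t$. Given those letters, the left-hand side of~\eqref{eq:danger} is uniform modulo $(X-1)^t$, by Lemma~\ref{lem:net}~ii). So the proportion of words for which some colour is dangerous at one of these anchors is at most $d^{O(g)-\ell_0}$. The result follows, as $\ell_0=\theta^{25}$.
\end{proof}

Let $\xi\in D^k$ be a word occupying the times $[1,k]$. Choose any time in $(2U,3U]$ to play the role of the last reset up to time $3U$, and apply the reset rule on $(3U,k]$ using the isolated markers of $\xi$. This produces a set $A$ as in (S1). We call the sets obtained in this way \emph{compatible} with $\xi$. There are at most $U$ of them.

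\begin{lemma}\label{lem:sync}
Let $\xi$ be uniform in $D^k$. With probability $1-\exp(-\Omega(\theta))$, exactly one set is compatible with $\xi$. The probability that some compatible set has $\alpha_1<\ell_1+\lambda$ is $O(\theta^{51}/k)$.
\end{lemma}
\begin{proof}
Two occurrences of $10^{w-1}$ cannot overlap. So a given time is an isolated marker with probability at least $d^{-w}(1-Ld^{-w})\geq1/(4dL)$, and for $L$ consecutive times these events are disjoint. Hence an interval of length $3L$ has an isolated marker in its last third with probability at least $1/(4d)$, and this event depends only on the letters in the interval. It follows that, with probability $1-\exp(-\Omega(\theta))$, every $\lfloor U/4\rfloor$ consecutive times in $(3U,7U]$ include an isolated marker. Assume that this holds.

Let $\sigma<\sigma'$ be consecutive isolated markers in $(3U,7U]$. Whatever the initial choice, there is a reset in $(\sigma-L,\sigma]$. As $L<\sigma'-\sigma\leq U/4$, the next reset is $\sigma'$. Thus the resets after time $4U$ do not depend on the initial choice, and those in $(4U,13U/2]$ are markers.

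As $\alpha_0+6U>4U$, the compatible set is unique. If it has $\alpha_1<\ell_1+\lambda$, then there is a marker in $[6U-g',6U+\ell_1+\lambda)$. This has probability at most $2\ell_1d^{-w}\leq\ell_1/L$.
\end{proof}

We next show that the names cost almost nothing.

\begin{lemma}\label{lem:namecount}
For a given set $A$, the items (S3), (S5) and (S6) together take at most $(1+O(1/\theta))d^{\lambda(q-1)}$ values.
\end{lemma}
\begin{proof}
Every first name lies in $[1,W]$, where $W=\theta^{94}+2\theta^{11}$. The proportion of this range that gives a guard lies between $\theta^{-8}/2$ and $\theta^{-8}$.

Fix the first names, and let $\mu$ be the number of guards among $\alpha_1,\dots,\alpha_{q-1}$. The second name of $\alpha_i$ is at most $\theta^6+\mu_i$, where $\mu_i=O(\theta)$ is the number of guards in $[\alpha_i-3P,\alpha_i-P]$. Each guard contributes to $O(\theta)$ of the numbers $\mu_i$. Only $O(\theta)$ anchors before $\alpha_1$ can contribute, and they affect only $O(\theta)$ indices $i$. So the number of choices for the second names is at most
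\[ \theta^{6(q-1)}\exp\bigl(O(\theta^{-5})(\mu+\theta)\bigr). \]
Item (S5) adds a factor of at most $2\theta^6$ for each guard among the $O(\theta)$ anchors in $(k-4P,k-P]$.

Thus each guard carries a weight $1+O(\theta^{-5})$, except that a guard among these last anchors carries a weight $O(\theta^6)$. Summing over the first names gives at most
\[ (W\theta^6)^{q-1}\bigl(1+O(\theta^{-4})\bigr)\bigl(1+O(\theta^{-13})\bigr)^{q}\bigl(1+O(\theta^{-2})\bigr)^{O(\theta)}=(1+O(1/\theta))d^{\lambda(q-1)} \]
values of (S3) and (S5).

If there is a guard in $[\alpha_1,k/2]$, then (S6) is determined by (S1) and (S3). Otherwise (S6) has $k^{O(\theta)}$ possible values. However, $[\alpha_1,k/2]$ contains $\Omega(\theta^{10})$ anchors, so requiring that none of them is a guard multiplies the above sum by $\exp(-\Omega(\theta^2))$. This case is therefore negligible.
\end{proof}

\begin{proposition}\label{prop:order}
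The order of $G(d,k)$ is at most $(1+O(1/\theta))\,d^{k+1}/(d-1)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:exceptional}, we need only count the ordinary vertices. For these, the admissible colours at the anchors in $[\alpha_q,k-7U]$ depend only on the ticks. So (S1), (S3) and (S4) determine the stored triples of $\alpha_i$ for $i\geq q$, and the stored labels and stamps of $\alpha_i$ for $i>q$. We fix $A$ and count the remaining data in four groups.

\smallskip
(a) By Lemma~\ref{lem:namecount}, items (S3), (S5) and (S6) take at most $(1+O(1/\theta))d^{\lambda(q-1)}$ values.

\smallskip
(b) The stamps of $\alpha_1,\dots,\alpha_q$ and the labels of $\alpha_2,\dots,\alpha_q$ take at most
\[ (1+O(1/\theta))\,d^{\lambda q+m_2+\cdots+m_q} \]
values.

\smallskip
(c) The rest of the truncated code of $\alpha_1$ takes at most $(1+O(1/\theta))\gamma(A)d^{\alpha_1+g}$ values, where
\[ \gamma(A)=\frac{d}{d-1}\ \text{ if }\alpha_1\geq\ell_1+\lambda,\qquad\gamma(A)=O(\theta^{248})\ \text{ otherwise}. \]
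Indeed, in the first case the truncated label has $d^{\alpha_1+1}$ values. Since $a$ has been deleted, summing~\eqref{eq:triples} over $\pi,\pi'$ shows that $(\pi,c)$ has at most $(1+O(\eta))d^g/(d-1)$ values. In the second case there are at most $(g+1)^4$ patterns. The truncated label and colour together have at most $d^{\alpha_1+g+2\lambda+1}$ values, as one checks separately for $\alpha_1\geq-\lambda$ and $\alpha_1<-\lambda$.

\smallskip
(d) Let $\xi$ be uniform in $D^k$. The triples of $\alpha_2,\dots,\alpha_{q-1}$ and the letters (S4) take at most
\begin{equation}\label{eq:groupd}
(1+O(1/\theta))\,d^{g(q-2)+k-\alpha_q-\lambda}\Bigl(\Pr[A\text{ is compatible with }\xi]+\exp(-\Omega(h))\Bigr)
\end{equation}
values. To see this, fix the letters (S4) and the list $\Pi$ of the patterns of the seeds and stretches of $\alpha_2,\dots,\alpha_{q-1}$. By~\eqref{eq:triples}, the number of choices for the triples is at most
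\[ (1+2\eta)^q\,d^{g(q-2)}\prod_{\pi\in\Pi}(p(\pi)+d^{-h}). \]
Replacing the product by $\prod p(\pi)$ changes its sum over all lists $\Pi$ by at most $(1+Kd^{-h})^{2q}-1=\exp(-\Omega(h))$.

Now $d^{-(k-\alpha_q-\lambda)}\prod p(\pi)$ is the probability that $\xi$ has the patterns $\Pi$ in the intervals prescribed by $A$ and ends with the given letters. These events are disjoint. If the patterns and letters come from an input with anchor set $A$, then by Lemma~\ref{lem:pattern} any such $\xi$ has the same isolated markers in $(3U,k]$ as that input. So $A$ is compatible with $\xi$, and~\eqref{eq:groupd} follows.

\smallskip
As $m_i=\alpha_i-\alpha_{i-1}-g-2\lambda$, the exponents of $d$ in the four groups add up to $k$. We multiply the four bounds and sum over $A$. The terms $\exp(-\Omega(h))$ are negligible, since $h=\theta^{12}$ and there are $k^{O(\theta^{11})}$ sets $A$. By Lemma~\ref{lem:sync},
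\[ \sum_A\gamma(A)\Pr[A\text{ is compatible with }\xi]\leq\frac d{d-1}+O(\theta^{248})\Bigl(\frac{\theta^{51}}k+U\exp(-\Omega(\theta))\Bigr). \]
The right-hand side is $d/(d-1)+O(1/\theta)$, as required.
\end{proof}

Since $\theta>k^{1/400}/d$ and $M(d,k)=(d^{k+1}-1)/(d-1)$, Propositions~\ref{prop:geodetic} and~\ref{prop:order} yield our main result.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there is a constant $C_d$ such that, for all $k\geq1$,
\[ M(d,k)\leq N(d,k)\leq\bigl(1+C_d\,k^{-1/400}\bigr)M(d,k). \]
In particular, $N(d,k)/M(d,k)\to1$ as $k\to\infty$.
\end{theorem}

\section{A lower bound for degree two}\label{sec:two}

We now show that for $d=2$ the error term in Theorem~\ref{thm:main} cannot be replaced by $o(1/k)$. The obstruction is one of parity. An \emph{outlier} of a vertex $u$ is a vertex that cannot be reached from $u$ by a walk of length at most $k$.

\begin{theorem}\label{thm:two}
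For $k\geq2$, every $k$-geodetic digraph with minimum out-degree two has excess $\epsilon>2^k/(3k+7)-1$.
\end{theorem}
\begin{proof}
We may assume that $\epsilon<2^{k-1}$ and, after deleting arcs, that every out-degree is two. Then every vertex has exactly $\epsilon$ outliers.

Let $\mathbf A$ be the adjacency matrix, $\mathbf O$ the matrix of the outlier relation and $\mathbf J$ the all-one matrix. As $\mathbf J-\mathbf O=\mathbf I+\mathbf A+\cdots+\mathbf A^k$ commutes with $\mathbf A$, we have
\[ \mathbf{JA}-2\mathbf J=\mathbf{OA}-\mathbf{AO}. \]
Each row on the right has at most $4\epsilon$ non-zero entries, so at most $4\epsilon$ vertices have in-degree different from two. Call a vertex \emph{balanced} if it and its in-neighbours all have in-degree two. At most $12\epsilon$ vertices are unbalanced.

Take a vertex $u$ with out-neighbours $u_1,u_2$. There are $2^k$ vertices at distance $k$ from $u_1$. Any of them that is at distance less than $k$ from $u$ is either $u$ or within distance $k-2$ of $u_2$, and there are at most $2^{k-1}$ such vertices. As $\epsilon<2^{k-1}$, some vertex is at distance exactly $k$ from both $u$ and $u_1$. We obtain two walks, of lengths $k$ and $k+1$, with the same ends. Let $W$ be the set of their vertices, and let $S$ consist of $W$ and all outliers of vertices of $W$. Then $|S|\leq(2k+1)(\epsilon+1)$.

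Suppose that there is a balanced vertex $z$ such that neither $z$ nor its in-neighbours $v_1,v_2$ lie in $S$. Number the two arcs entering $v_i$ by $0$ and $1$. For $y\in W$, let $f_i(y)$ be the number of the last arc of the unique walk of length at most $k$ from $y$ to $v_i$.

Consider an arc $y\rightarrow y'$ with both ends in $W$. If $v_i$ is at distance less than $k$ from $y'$, then the walk from $y$ passes through $y'$, so $f_i(y)=f_i(y')$. If $v_i$ is at distance $k$ from $y'$, then $f_i(y)\neq f_i(y')$. Indeed, otherwise one in-neighbour of $v_i$ would be reached from $y$ both by a walk of length $k$ and by a shorter walk. Since there is exactly one walk of length at most $k$ from $y'$ to $z$, exactly one of $v_1,v_2$ is at distance less than $k$ from $y'$.

Hence $f_1+f_2$ changes parity along every arc of our two walks. This is impossible, as they have the same ends and their lengths have different parity. So no such $z$ exists, and
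\[ 2^{k+1}-1+\epsilon\leq12\epsilon+3(2k+1)(\epsilon+1). \]
This gives $2^k<(3k+7)(\epsilon+1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

By~\cite{BriTou,FMMT,PZ}, a geodetic cage with $d,k\geq2$ has excess at least two. Theorem~\ref{thm:main} sets a limit on all improvements of such results: in any fixed degree, the excess is a vanishing proportion of the Moore bound. For degree two, Theorems~\ref{thm:main} and~\ref{thm:two} give
\[ \Omega\bigl(2^k/k\bigr)\leq N(2,k)-M(2,k)\leq O\bigl(2^k/k^{1/400}\bigr). \]
We have made no effort to optimise the exponent.

\begin{problem}
Is the excess of the geodetic cages of degree two equal to $2^k/k^{1+o(1)}$?
\end{problem}

The parity argument of Section~\ref{sec:two} depends on there being exactly two arcs into a typical vertex, and it does not extend to larger degrees.

\begin{problem}
For fixed $d\geq3$, is $N(d,k)-M(d,k)=d^{(1-o(1))k}$?
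\end{problem}

Finally, our construction controls only the out-degrees.

\begin{problem}
Can the Moore bound be attained asymptotically, in each fixed degree, by diregular $k$-geodetic digraphs? Can it be attained by vertex-transitive ones?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BriTou} W. G. Bridges and S. Toueg, On the impossibility of directed Moore graphs. \emph{J. Combin. Theory Ser. B} 29 (1980), 339--341.

\bibitem{BFF} J. M. Brunat, M. A. Fiol and M. L. Fiol, Digraphs on permutations. \emph{Discrete Math.} 174 (1997), 73--86.

\bibitem{CK} W. Cames van Batenburg and S. Korsky, Asymptotically attaining the Moore bound. arXiv:2608.03965 (2026).

\bibitem{cages} G. Exoo and R. Jajcay, Dynamic cage survey. \emph{Electron. J. Combin.}, Dynamic Survey DS16.

\bibitem{Faure} H. Faure, Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$). \emph{Acta Arith.} 41 (1982), 337--351.

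\bibitem{FMMT} S. Filipovski, A. Messegu\'e, J. M. Miret and J. Tuite, There are no excess one digraphs. arXiv:2512.02827 (2025).

\bibitem{KK} J. Kaur and H. Kumar, A proof of the cyclotomic conjecture and the non-existence of almost Moore digraphs. arXiv:2608.08997 (2026).

\bibitem{Krieger} W. Krieger, On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

\bibitem{McD} C. McDiarmid, On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, Cambridge University Press (1989), 148--188.

\bibitem{MilMirSil} M. Miller, J. M. Miret and A. A. Sillasen, On digraphs of excess one. \emph{Discrete Appl. Math.} 238 (2018), 161--166.

\bibitem{PZ} J. Plesn\'ik and \v{S}. Zn\'am, Strongly geodetic directed graphs. \emph{Acta Fac. Rerum Natur. Univ. Comenian. Math.} 29 (1974), 29--34.

\bibitem{Sil} A. A. Sillasen, On $k$-geodetic digraphs with excess one. \emph{Electron. J. Graph Theory Appl.} 2 (2014), 150--154.

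\bibitem{Tuite1} J. Tuite, The structure of digraphs with excess one. arXiv:2109.14488 (2021).

\bibitem{Tuite2} J. Tuite, Digraphs with degree two and excess two are diregular. arXiv:1703.08739 (2017).

\bibitem{Tuite3} J. Tuite, On diregular digraphs with degree two and excess two. arXiv:1705.00075 (2017).

\bibitem{networks} J. Tuite and G. Erskine, On networks with order close to the Moore bound. arXiv:2108.05820 (2021).

\end{thebibliography}

\end{document}
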